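\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ad{{a^{\dag}}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sd{\mathbin{\triangle}}
\begin{document}

\title{Exact Results For Branching And Annihilating Random Walks At Small Branching Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reactions $A+A\to\emptyset$ and $A\to(m+1)A$, with $m$ even, at small branching rate $\sigma$. The leading renormalisation group eigenvalue of the branching is found exactly for $1\le d<2$, at finite as well as infinite annihilation rate. It changes sign once, at $d_c'=1.2960\ldots$ rather than at $4/3$. In two dimensions we prove an asymptotic formula for the density which is uniform up to infinite time. This establishes the predicted $\sigma/\ln^2\sigma$ law for the steady state and determines its amplitude.
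\end{abstract}

\section{Introduction}
Diffusing particles which annihilate in pairs, and branch into an even number $m$ of offspring, form one of the simplest systems in which fluctuations overturn the rate equation. That equation predicts a non-zero steady density for every branching rate $\sigma>0$. In low dimensions, however, newborn particles usually annihilate with their own relatives, and the outcome depends on how rarely they escape.

In the renormalisation group treatment of Cardy and T\"auber,\cite{Cardy,CT} this is measured by the eigenvalue $y$ of $\sigma$ at the pure annihilation fixed point. Every even $m$ generates the $m=2$ process, which is the most relevant. They found its eigenvalue to second order in $\epsilon=2-d$, and showed that $y=-1$ in $d=1$. The one-loop value $2-3\epsilon$ suggests a second critical dimension $d_c'\approx4/3$, as does a truncation of the non-perturbative flow equations.\cite{Canet} Benitez and Wschebor\cite{BW} later solved an exact vertex equation numerically and concluded that $y>0$ for all $d\ge1$, so that no such change of sign occurs. They argued that one-dimensional results obtained at infinite annihilation rate $\lambda$ do not apply at finite $\lambda$.

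Our first result settles this. For $1\le d<2$ and every $\lambda>0$ we have $y=2-2\theta$, where $\theta$ is the only zero of $F(\theta)/(\theta-1)$ in $0<\theta<2$, and
\be\label{F}
F(\theta)=\frac{\sin\pi(\theta+d/2)}{\sin(\pi d/2)}
+2\,{}_2F_1\Big(-\theta,\theta+d-1;\frac d2;\frac14\Big).
\ee
The eigenvalue changes sign exactly once, at $d_c'=1.2960\ldots$

In $d=2$ the annihilation is marginal. The renormalisation group then predicts a steady density proportional to $\sigma/\ln^2\sigma$,\cite{CT} which has been tested in simulations.\cite{SS} The closest rigorous results are those of Cox, Merle and Perkins,\cite{CMP} and of Cox and Perkins.\cite{CP} They concern perturbed voter models, which include the duals of the present systems, and give coexistence and a super-Brownian limit on the time scale $\sigma^{-1}\ln^3(1/\sigma)$. That limit starts from a macroscopic mass and runs for a finite scaled time. The steady density, by contrast, is governed by the survival for ever of a single site of the dual.

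Our second result is that, for the lattice model of Sec.~\ref{formalism} started from a randomly half-filled lattice, the density is
\be\label{main}
n(t)\sim\frac{\ln\min(t,1/\sigma)}{8\pi D}\,\frac{\kappa}{1-e^{-\kappa t}},
\qquad \kappa=\frac{2K\sigma}{\ln^3(1/\sigma)}.
\ee
Here $D$ is the diffusion constant, and $K>0$ is the escape constant defined in (\ref{K}) below. The ratio of the two sides tends to one as $t\to\infty$ and $\sigma\to0$ in any manner. For $\sigma=0$ this is Arratia's law\cite{Arratia} $n\sim\ln t/8\pi Dt$, and for $t=\infty$ it reads
\be\label{steady}
n(\infty)\sim\frac{K}{4\pi D}\,\frac{\sigma}{\ln^2\sigma}.
\ee

The two results have different status. The first is an exact calculation within the field theory, with the usual continuation in $d$. The second is proved for the lattice process itself. Sec.~\ref{formalism} defines the models and lists the results we borrow, and Sec.~\ref{RG} computes $y$. In Sec.~\ref{rate} we derive a renormalised rate equation in $d=2$, and in Sec.~\ref{density} we use it to prove (\ref{main}).

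\section{Formalism}\label{formalism}
The field theory\cite{Cardy,CT} is defined by the hamiltonian
\be\label{H}
H=\int\big[D(\nabla\ad)(\nabla a)-\lambda(a^2-\ad^2a^2)
-\sigma(\ad^{m+1}a-\ad a)\big]d^dx .
\ee
On $\mathbb Z^2$ we use the version with instantaneous annihilation. Each particle hops at unit rate with a symmetric, irreducible kernel $p$ of finite range, where $p(0)=0$ and $\sum_xx_ix_jp(x)=2D\delta_{ij}$. At rate $\sigma$ a particle at $x$ places offspring on $x+B$, where $B$ is a random $m$-element subset of the support of $p$, with any fixed distribution. Two particles on the same site are removed at once. We write $\eta_t^A$ for the occupied set at time $t$ when the initial set is $A$.

\subsection{Linearity and duality}
Attach Poisson clocks for all these events to the sites. Each event is a linear map of the occupation numbers modulo 2,\cite{Griffeath} so that
\be\label{linear}
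\eta_t^{A\sd A'}=\eta_t^A\sd\eta_t^{A'},
\ee
where $\sd$ is the symmetric difference. The transposed maps define a dual set $X_t^A$, which is also linear in $A$. In the dual, site $x$ copies the state of $x'$ at rate $p(x'-x)$, and it flips at rate $\sigma\P(|X\cap(x+B)|\text{ is odd})$. For finite $A$,
\be\label{dual}
\E(-1)^{|\eta_t^{A'}\cap A|}=\E(-1)^{|A'\cap X_t^A|}.
\ee
Take the sites of $A'$ to be occupied independently with probability $\frac12$. Then (\ref{dual}) and linearity give
\be\label{surv}
n(t)=\tfrac12\P(X_t^0\ne\emptyset),\qquad
\P(X_t^A\ne\emptyset)\le2|A|\,n(t).
\ee
In particular $n(t)$ is non-increasing.

If $\sigma$ is less than every non-zero $p(x)$, the dual is also monotone (attractive). Indeed, making one more neighbour disagree with $x$ raises the copying contribution to its flip rate by more than $\sigma$, and lowers the other contribution by at most $\sigma$.

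\subsection{Results taken from other work}
Let $S_t$ be a single walk and $p_t$ its distribution. We use the local central limit theorem and the standard bounds
\be\label{heat}
p_t(x)\le\frac{C}{1+t+|x|^2},\qquad
\|p_t-p_t(\cdot-x)\|_1\le\frac{C|x|}{\sqrt t}.
\ee
We need four further results.

First, let $\mathcal R_t$ be the set of sites visited up to time $t$ by the difference of two independent walks. Then\cite{range}
\be\label{range}
|\mathcal R_t|\,\frac{\ln t}{8\pi Dt}\to1\quad\text{in mean square}.
\ee

Second, start coalescing walks from a finite set. The probability that their clusters at time $t$ form a given partition into $j\ge2$ blocks is asymptotic to a positive constant times $(\ln t)^{-j(j-1)/2}$ (Sec.~1.3 of Ref.~\cite{CP}, extending Ref.~\cite{CMP}). Annihilating walks are the clusters of odd size. Hence, if $\xi_t$ is the pure annihilation process started from $\{0\}\cup B$,
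\be\label{K}
\P(|\xi_t|=3)\sim\P(|\xi_t|\ge3)\sim K/\ln^3t,\qquad 0<K<\infty .
\ee
For $m=2$ this is simply the probability that the parent and its two offspring have not met.

Third, every bounded non-negative solution of $\partial_tu=D\nabla^2u+u-u^2$, other than zero, tends to 1 uniformly on compact sets.\cite{AW}

The last is the comparison with oriented percolation (Sec.~4 of Ref.~\cite{Durrett}). Consider a row of equal boxes. Suppose that a `good' box makes both its neighbours good a fixed time later, on an event which has probability at least $1-\gamma$ and depends only on the clocks within $k$ box lengths during that time. Then a good box has good descendants for ever, with a probability which tends to one as $\gamma\to0$ at fixed $k$.

\section{Renormalisation group eigenvalue}\label{RG}
Set $m=2$ in (\ref{H}). At $\sigma=0$ the particle number cannot increase. To first order in $\sigma$, therefore, the vertex $\ad^3a$ is dressed only by interactions among its three outgoing lines. These sum to the probability $Q(t)$ that three particles created at one point have not reacted by time $t$. Neither the fields nor $D$ are renormalised at $\sigma=0$, so the dimensionless branching rate on the scale $\sqrt{Dt}$ is $\sigma tQ(t)\propto t^{y/2}$. Thus
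\be\label{ytheta}
Q(t)\asymp t^{-\theta}\quad\Longrightarrow\quad y=2-2\theta ,
\ee
where $\asymp$ means that the ratio is bounded above and below.

As a function of the three starting points, $Q$ obeys
\be
\partial_tQ=D\sum_i\nabla_i^2Q-2\lambda\sum_{i<j}\delta(x_i-x_j)Q,\qquad Q|_{t=0}=1 .
\ee
Put $r_1=(x_1-x_2)/\sqrt2$ and $r_2=(x_1+x_2-2x_3)/\sqrt6$. By translation and rotation invariance, $Q$ depends only on
\be
R^2=r_1^2+r_2^2,\qquad w=(r_2^2-r_1^2,\;2r_1\cdot r_2)/R^2 .
\ee
The point $w$ lies in the unit disc, and the pair collisions are three equally spaced points $e_1,e_2,e_3$ on its rim. The functions $R^2w_i$ are harmonic, and $\nabla w_i\cdot\nabla w_j=4(\delta_{ij}-w_iw_j)/R^2$. It follows that
\be\label{radial}
\partial_tQ=D\Big[\partial_R^2+\frac{2d-1}R\partial_R-\frac4{R^2}\mathcal H_R\Big]Q,
\qquad \mathcal H_R=-\mathcal A+c(R)\sum_k\delta_{e_k},
\ee
where
\be
\mathcal A=\sum_{i,j}(\delta_{ij}-w_iw_j)\partial_i\partial_j-d\,w\cdot\partial,
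\qquad c(R)\propto(\lambda/D)R^{2-d}.
\ee
The operator $\mathcal A$ is self-adjoint for the normalised weight proportional to $(1-w^2)^{(d-3)/2}$, and the contact term adds $c\sum_k|\phi(e_k)|^2$ to the quadratic form. In this form the problem makes sense for all real $1<d<2$. At $d=1$ the weight is concentrated on the rim.

\subsection{Case of infinite $\lambda$}
The eigenfunctions of $-\mathcal A$ are orthogonal polynomials of degree $n$, with eigenvalue $n(n+d-1)$. Write the spectral parameter as $\theta(\theta+d-1)$. The Green function with its source at a point $e$ of the rim depends only on $x=w\cdot e$, and on such functions $\mathcal A=(1-x^2)\partial_x^2-dx\partial_x$. It is therefore the Gegenbauer resolvent
\begin{align}
G(x)&=\sum_{n\ge0}\frac{2n+d-1}{d-1}\,
\frac{C_n^{(d-1)/2}(x)}{(n-\theta)(n+\theta+d-1)}\nonumber\\
&=\frac{\Gamma(-\theta)\Gamma(\theta+d-1)}{\Gamma(d)}\,
{}_2F_1\Big(-\theta,\theta+d-1;\frac d2;\frac{1+x}2\Big).\label{G}
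\end{align}
The terms of the series are $O(n^{d-3})$, so $G(1)$ is finite.

The ground state of $\mathcal H_R$ is positive and unique, and so has the threefold symmetry of the $e_k$. In this sector the contact term has rank one. Since $e_j\cdot e_k=-\frac12$ for $j\ne k$, the eigenvalue condition is
\be\label{secular}
g(\theta)\equiv G(1)+2G(-\tfrac12)=-1/c(R).
\ee
The two forms in (\ref{G}), together with Gauss's formula at $x=1$, give
\be\label{g}
g(\theta)=\sum_{n\ge0}\frac{\omega_n}{(n-\theta)(n+\theta+d-1)}
=\frac{\Gamma(-\theta)\Gamma(\theta+d-1)}{\Gamma(d)}\,F(\theta).
\ee
Here $\omega_n=\frac13\sum_\phi|\sum_k\phi(e_k)|^2\ge0$, where $\phi$ runs over the normalised eigenfunctions of degree $n$. From (\ref{G}), $\omega_0=3$, $\omega_1=0$ and $\omega_2=\frac34(d-1)(d+3)$.

Thus $g$ has no pole at $\theta=1$, and it increases with positive slope from $-\infty$ to $+\infty$ on $0<\theta<2$. Symmetric eigenfunctions which vanish at the $e_k$ have $n\ge2$, so the ground state is given by the root of (\ref{secular}) in this interval. For $\lambda=\infty$ it is the unique zero of $g$, or equivalently of $F(\theta)/(\theta-1)$. From now on $\theta$ denotes this zero.

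The variables in (\ref{radial}) now separate. The component of $Q$ along the ground state is proportional to $z^\theta{}_1F_1(\theta;2\theta+d;-z)$, with $z=R^2/4Dt$, and the other components decay faster. Hence $Q\propto t^{-\theta}$ at late times, for any three distinct starting points.

Conditions of the form $F=0$, including their spurious roots, are familiar from the quantum three-body problem with zero range forces.\cite{Nielsen} The choice of root matters here. One has $F(1)=-1+1=0$ in \emph{every} dimension, which would correspond to $y=0$. Eq.~(\ref{g}) shows that this zero merely cancels a pole of $\Gamma(-\theta)$.

\subsection{Case of finite $\lambda$}
In view of the objection raised in Ref.~\cite{BW}, we show that the exponent is the same at finite $\lambda$. Three particles created together have a positive chance of being alive and separated after unit time. Thereafter they survive at least as well as for $\lambda=\infty$. So $Q(t)$ is at least a constant times $t^{-\theta}$.

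For the upper bound, let $E(R)\ge0$ be the lowest eigenvalue of $\mathcal H_R$. By (\ref{secular}), $E=O(R^{2-d})$ at small $R$ and $E=\theta(\theta+d-1)-O(R^{d-2})$ at large $R$. Following Carleman's method, let $q(R,t)$ be the norm of $Q$ on the disc. The Cauchy--Schwarz inequality gives $\langle Q,\partial_R^2Q\rangle\le q\,\partial_R^2q$, and so
\be\label{sub}
\partial_tq\le D\Big[\partial_R^2+\frac{2d-1}R\partial_R-\frac{4E(R)}{R^2}\Big]q .
\ee
Let $h(R)$ be the regular zero mode of the operator on the right, with $h(0)=1$. It is increasing. The correction to $E$ at large $R$ is integrable against $dR/R$, so $h\asymp(1+R)^{2\theta}$ and $Rh'/h\to2\theta$.

Put $\Psi=h(R)(R^2+s)^{-\theta}$, with $s=s_0+\alpha t$. Substitution shows that $\Psi$ satisfies the reverse of (\ref{sub}) provided that
\be
4D\Big[d+\frac{Rh'}h-\frac{(\theta+1)R^2}{R^2+s}\Big]\ge\alpha .
\ee
The bracket exceeds $\theta/2$ for large $R$. It does so for the remaining $R$ as well if $s_0$ is large, so we may take $\alpha=2D\theta$. Since $\Psi$ is bounded below at $t=0$, the maximum principle gives $q\le C\Psi$. At $R=0$ this is $Q(t)\le Ct^{-\theta}$. Hence (\ref{ytheta}) holds with the same $\theta$ for every $\lambda>0$.

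\subsection{The second critical dimension}
Since $g$ is increasing, $y$ has the sign of $g(1)=F'(1)$. Differentiating the hypergeometric series term by term gives
\be\label{dc}
F'(1)=-\pi\cot\frac{\pi d}2-\Big(1+\frac1d\Big)
+2\sum_{n\ge2}\frac{4^{-n}}{n(n-1)}\prod_{j=0}^{n-1}\frac{d+j}{d/2+j}.
\ee
Each of the three terms increases with $d$ on $1<d<2$, so there is at most one zero. At $d=1.296$ they are $1.57594$, $-1.77160$ and $0.19543$, and their sum has slope $6.80$. Therefore
\be
d_c'=1.2960\ldots,
\ee
with $y>0$ above this dimension and $y<0$ below it. In particular the branching is still relevant at $d=4/3$, as may be seen without arithmetic from $\pi/\sqrt3>7/4$. The critical dimension is the point at which the physical root of $F$ crosses the spurious one.

There are two checks. At $d=1$ one has $F=\chi(4\chi^2-1)$ with $\chi=\cos(\pi\theta/3)$. The physical root is $\theta=\frac32$, and $y=-1$ as in Ref.~\cite{Cardy}. Near $d=2$ the hypergeometric function in (\ref{F}) is $1-\theta\ln\frac43+O(\epsilon^2)$, and
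\be
y=2-3\epsilon+3\epsilon^2\ln\tfrac43+O(\epsilon^3).
\ee
This agrees with the two-loop survival exponent of three vicious walkers.\cite{vicious}

\section{The rate equation in two dimensions}\label{rate}
We turn to the lattice model. Let the time scale $N$ tend to infinity along a sequence, with $\sigma$ depending on $N$ in such a way that
\be
b_N\equiv2K\sigma N/L^3\to b\in[0,\infty),\qquad L=\ln N .
\ee
Put $\Omega=L/8\pi D$. Functions and regions of the plane will be measured in units of $\sqrt N$. We write $P_t=e^{tD\nabla^2}$, and $\mu_A=\Omega^{-1}\sum_{x\in A}\delta_{x/\sqrt N}$ for the empirical measure of a set $A$.

For integrable $f\ge0$, let $\bar f(x)$ be $\Omega$ times the integral of $f$ over the cell $(x+[0,1)^2)/\sqrt N$. Let $\Pi[f]$ be the set obtained by placing independent Poisson numbers of particles, with means $\bar f(x)$, and reducing modulo 2. If $f$ is random this is done conditionally on $f$. The distance between the laws of two random sets is
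\be
W(\eta,\eta')=\Omega^{-1}\inf\E|\eta\sd\eta'|,
\ee
where the infimum is over couplings. Note that $W(\Pi[f],\Pi[f'])\le\|f-f'\|_1$.

In this section we prove that, for every $t>0$,
\be\label{hydro}
W\big(\eta^{\Pi[f]}_{tN},\Pi[u_t]\big)\to0,\qquad
\partial_tu=D\nabla^2u+bu-u^2,\quad u_0=f,
\ee
uniformly for $f$ in compact subsets of $L^1$. Weak convergence of the empirical measure is the dual counterpart of the super-Brownian limit of Refs.~\cite{CMP,CP}. We need the stronger distance $W$, and the proof does not use that limit. The reason for choosing $W$ is that, by (\ref{linear}), an error of one particle spreads no faster than a single particle does.

\subsection{A single particle}
Take a time step $\tau\asymp NL^{-20}$, and put $\beta=b\tau/2N$. Call a set of three sites \emph{spread} if it lies within $L\sqrt\tau$ of the origin and its mutual distances are at least $L^{-4}\sqrt\tau$. We claim that there is a random spread triple $Y$, and a coupling, for which
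\be\label{one}
\E|\eta^0_\tau\sd\zeta|=o(\tau/N),\qquad
\zeta=\begin{cases}\{S_\tau\}&\text{with probability }1-\beta,\\
Y&\text{with probability }\beta.\end{cases}
\ee

The process is contained in the branching walk without annihilation. Histories with two or more branchings therefore contribute $O(\sigma^2\tau^2)=o(\tau/N)$, even when weighted by their number of particles. Up to this error, $\eta_\tau^0$ is $\{S_\tau\}$ with probability $1-\sigma\tau$. Otherwise it is $\xi_r$ translated by an independent $S_{\tau-r}$, with $r$ uniform on $[0,\tau]$. This last set has at most $m+1$ points and $\sigma\tau=O(L^3\tau/N)$, so we need its law only to within $o(L^{-3})$ in total variation.

We may thus assume that $r\ge\tau L^{-4}$. Put $\tau'=\tau L^{-8}$. Since $\ln\tau'\sim\ln r\sim L$, Eq.~(\ref{K}) leaves only two possibilities, apart from an event of probability $o(L^{-3})$.

The first is that $|\xi_{\tau'}|=1$. The final position is then a free walk of duration $\tau-\tau'$, plus an independent displacement of mean length $O(\sqrt{\tau'})$. The same is true of $S_\tau$, so by (\ref{heat}) the two laws differ by $O(\sqrt{\tau'/\tau})=O(L^{-4})$.

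The second is that $|\xi_r|=3$, which has probability $(K+o(1))L^{-3}$. The three points are among the endpoints of $m+1$ free walks. By (\ref{heat}) and a Gaussian tail bound, the probability of a triple which is not spread is $O(L^{-4})$. Let $Y$ be the triple conditioned on being spread. Since $\sigma\tau KL^{-3}=\beta+o(\tau/N)$, this proves (\ref{one}).

In particular $\E|\eta_\tau^0|=1+(b+o(1))\tau/N$. Linearity and the Markov property then give, for $j\tau\le tN$ and any two initial laws,
\be\label{stable}
W(\eta_{j\tau},\eta'_{j\tau})\le(e^{bt}+o(1))\,W(\eta_0,\eta'_0).
\ee

\subsection{Many particles}
Fix $0<\delta<\frac12$, and choose $\tau$ to divide $\delta N$. Constants $C$ will not depend on $\delta$ or $N$, and $o(1)$ refers to $N\to\infty$ at fixed $\delta$.

Attach an independent \emph{family} of paths to each point of a finite set $A$. In each step the particle walks freely with probability $1-\beta$. With probability $\beta$ it \emph{splits}: it is withdrawn for that step, and at the end it is replaced by $x+Y$, where $x$ was its position at the beginning. The three new particles walk freely and never split. Define $\zeta^A$ by following these paths and deleting any two living particles which meet, together with their future descendants. When we say that two \emph{families} meet, we ignore the deletions. We claim that, if $\E|A|^3=O(\Omega^3)$,
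\be\label{many}
W(\eta^A_{\delta N},\zeta^A_{\delta N})\le C\delta^2+o(1).
\ee

By (\ref{stable}) and the triangle inequality, it suffices to add the errors made in single steps, each started from the current state of $\zeta^A$. Call a particle \emph{crowded} if there is another within $3L\sqrt\tau$ at the start of the step. The mean number of descendants of a particle which stray further than $L\sqrt\tau$ in one step is smaller than any power of $L$. We may therefore suppose that uncrowded particles evolve in isolation.

An uncrowded particle costs $o(\tau/N)$ by (\ref{one}), and a further $4\beta$ if it was born in a split. The mean number of the latter is at most $C\delta|A|$. Over $\delta N/\tau$ steps the total is $(C\delta^2+o(1))|A|$.

Crowded particles are given the same walks in both processes. They then produce the same set unless one of them branches or splits, which has probability $O(L^{-17})$ for each, and costs $O(|A|)$ on average. By (\ref{heat}), two walks which have both existed for $i$ steps are within $3L\sqrt\tau$ with probability $O(L^2/i)$. They therefore crowd each other in $O(L^3)$ steps on average. The total is $O(|A|^3L^{-14})$, and (\ref{many}) follows.

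We also note that the members of a triple rarely meet again. Two of them start at a separation $x$ with $|x|^2\ge NL^{-28}/C$. By the strong Markov property and (\ref{heat}), they meet within time $N$ with probability at most
\be\label{sib}
\int_0^{2N}p_{2s}(x)\,ds\Big/\int_0^Np_{2s}(0)\,ds=O(\ln L/L).
\ee

\subsection{Return to Poisson statistics}
Suppose also that the measures $\E\mu_A$ are tight. Let $\mu$ be the empirical measure of $\zeta^A$ at time $\delta'N$, where $\delta'=\delta-\delta^2$. (Rounding this time to a multiple of $\tau$ changes nothing in the limit.) Let $Z$ be the number of pairs of families which meet between times $\delta'N$ and $\delta N$. Then
\be\label{poisson}
W\big(\eta^A_{\delta N},\Pi[P_{\delta^2}\mu]\big)\le C\delta^2+C\,\E Z/\Omega+o(1).
\ee

Indeed, the mean number of splits in the final interval is $O(\delta^2\Omega)$. By (\ref{many}) and (\ref{sib}), the right hand side therefore bounds the cost of letting the particles of $\mu$ move independently during that interval. It remains to see that independent motion produces Poisson statistics.

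Discard the particles outside a large square, and divide the square into cells of side $r$. Move each starting point to the centre of its cell, which costs $O(r/\delta)$ by (\ref{heat}). Replace the number $k$ in each cell by a Poisson variable of mean $k$. This costs at most $\sqrt k/\Omega$ per cell, which tends to zero in mean. The final positions now form a Poisson process. By the local limit theorem its intensity is within $O(r/\delta)+o(1)$ of $P_{\delta^2}\mu$ in $L^1$, apart from the discarded mass. Letting $r\to0$ and enlarging the square proves (\ref{poisson}).

\subsection{The collision term}
Now take $A=\Pi[f]$, with $f$ bounded, integrable and Lipschitz. Initial double occupancy has probability $O(\Omega^2/N)$ and may be ignored. We expand in binary collisions, as in the kinetic theory of annihilating spheres.\cite{Sznitman}

Fix the shapes of two families. The relative starting points for which they meet lie in a union of at most 16 translated ranges of difference walks. By (\ref{range}), such a range over a time $sN$ has $(s+o(1))N/\Omega$ sites in mean square, while $\bar f\le C\Omega/N$. Taking $s=\delta^2$ gives $\E Z\le C\delta^2\Omega$.

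Let $\nu_a$ be the number of other families met by family $a$ before time $\delta'N$. Given that family, $\nu_a$ is Poisson, with some mean $\bar\nu_a$. The same range bound gives $\E\bar\nu_a^2\le C\delta^2$, whether or not $a$ splits. A family splits with probability $O(\delta)$, so
\be\label{double}
\E\sum_a\nu_a(\nu_a-1)+\E\sum_{a\ \rm splits}\nu_a\le C\delta^2\Omega .
\ee

A family with no meetings, internal or external, contributes all its endpoints to $\mu$. Two unsplit families which meet only each other contribute nothing. By (\ref{sib}) and (\ref{double}), the sum of $3+\nu_a$ over all the remaining families has mean at most $(C\delta^2+o(1))\Omega$. Hence $\mu=\mu_1-\mu_2$, up to an error of mean total variation $C\delta^2+o(1)$. Here $\Omega\mu_1$ counts the endpoints of all families, and $\Omega\mu_2$ counts the endpoint of each unsplit family once for every unsplit family which it meets.

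By the law of large numbers, $\mu_1$ converges weakly in probability to
\be
(3-2e^{-b\delta'/2})P_{\delta'}f=(1+b\delta+O(\delta^2))P_{\delta'}f .
\ee
Tested against a bounded function, $\Omega\mu_2$ is a sum over pairs of points of a Poisson process. Its variance is at most $C\,\E\sum_a(\bar\nu_a+\bar\nu_a^2)=O(\Omega)$, so $\mu_2$ concentrates on its mean. To compute the mean, note that a walk from $a$ meets a walk from $a+x$ precisely when $x$ lies in the range of the difference of their increments. By (\ref{range}) and the Lipschitz property,
\be
\E\Big|\sum_{x\in\mathcal R_{\delta'N}}\bar f(a+x)-\delta f(a/\sqrt N)\Big|
\le C\delta^{3/2}+o(1).
\ee
So the weak limit points of $\E\mu_2$ lie within $C\delta^{3/2}$ of $\delta P_{\delta'}(f^2)$ in total variation. Smoothing with $P_{\delta^2}$ turns weak convergence into $L^1$ convergence, and (\ref{poisson}) becomes
\be\label{euler}
W\big(\eta^{\Pi[f]}_{\delta N},\,\Pi[P_\delta(f+\delta bf-\delta f^2)]\big)
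\le C\delta^{3/2}+o(1).
\ee

Suppose that $u_0$ is smooth with compact support. For $s\le t$ the functions $u_s$ are then uniformly bounded, integrable and Lipschitz, and
\be
\|u_{s+\delta}-P_\delta(u_s+\delta bu_s-\delta u_s^2)\|_1=O(\delta^2).
\ee
Apply (\ref{euler}) $t/\delta$ times, propagating the errors with (\ref{stable}). The total is $C\delta^{1/2}+o(1)$, and letting $\delta\to0$ gives (\ref{hydro}). Both evolutions are Lipschitz in $f\in L^1$, uniformly in $N$. The result therefore extends to all integrable $f\ge0$, uniformly on compact sets.

\section{The density in two dimensions}\label{density}
Let $v(b)=b/(1-e^{-b})$, with $v(0)=1$. We shall show that
\begin{align}
\lim Nn(N)/\Omega&=v(b),\label{finite}\\
\liminf Nn(\infty)/\Omega&\ge1\qquad\text{if }b=1.\label{infinite}
\end{align}

These imply (\ref{main}), since we may pass to a subsequence on which $\kappa t$ converges in $[0,\infty]$. If the limit $b$ is finite, take $N=t$. Then $b_N\to b$ and $L\sim\ln\min(t,1/\sigma)$, so (\ref{finite}) is the same as (\ref{main}). If the limit is infinite, use $n(\infty)\le n(t)\le n(M/\kappa)$. Apply (\ref{infinite}) with $N=1/\kappa$ and (\ref{finite}) with $N=M/\kappa$, and let $M\to\infty$.

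\subsection{The upper bound}
The initial density is far too large for (\ref{hydro}) to apply directly. We therefore use linearity to break the configuration into small groups, and iterate over doubling times, in the spirit of Bramson and Griffeath.\cite{BG}

Let $A$ be an \emph{arbitrary} set of at most $U\rho^2\Omega$ sites in a square of side $\rho$. At time $\delta'N$, the separation of two paths from different families takes any given value with probability $O(1/\delta N)$. By (\ref{range}) they meet in the final interval with probability $O(\delta/\Omega)$. Hence $\E Z\le C\delta\Omega$, and by (\ref{poisson}) the law of $\eta^A_{\delta N}$ is within $C\delta+o(1)$ of $\Pi[P_{\delta^2}\mu]$.

The random profiles $P_{\delta^2}\mu$ are bounded and tight in $L^1$, so (\ref{hydro}) applies to them over the remaining time $1-\delta$. By the maximum principle, $u_t\le v(bt)/t$ and $u_t\le e^{bt}P_tu_0$. Use the first bound within distance $\sqrt\rho$ of the square and the second outside, and let $\delta\to0$. The result is
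\be\label{group}
\limsup\E|\eta_N^A|/\Omega\le v(b)(\rho+2\sqrt\rho)^2+3e^bU\rho^2e^{-\rho/4D}.
\ee

Given $M$, $U$ and $\gamma>0$, choose $\rho$ so that the right hand side is at most $(v(b)+\gamma/2)\rho^2$ for all $b\le M$. Eq.~(\ref{group}) holds along every sequence of sets and rates. Hence $\E|\eta^A_N|\le(v(b_N)+\gamma)\rho^2\Omega$ for all such $A$, whenever $b_N\le M$ and $N$ exceeds some $N_0$.

Now tile the lattice with these squares. At an arbitrary time $s$, divide the particles in each square into groups of $\lfloor U\rho^2\Omega\rfloor$, with at most one smaller group left over. The mean number of groups per site is at most
\be
\frac1{\rho^2N}+\frac{n(s)}{\lfloor U\rho^2\Omega\rfloor}.
\ee
By (\ref{linear}), every particle at time $s+N$ belongs to the evolution of some group. Choosing $U=2(v(M)+\gamma)/\gamma$, we obtain
\be\label{rec}
n(s+N)\le(v(b_N)+\gamma)\,\Omega/N+\gamma\,n(s)
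\ee
for all $s\ge0$, provided that $N\ge N_0(M,\gamma)$ and $b_N\le M$.

Write $r(N)=Nn(N)/\Omega$. With $s=N$ and $\gamma=\frac14$, Eq.~(\ref{rec}) gives $r(2N)\le2v(M)+\frac12+\frac12r(N)$. At fixed $\sigma$, $b_N$ increases with $N$ for $N>e^3$. Also $r$ is bounded on $[N_0,2N_0]$, because $n\le\frac12$. By induction, $r(N)\le C_M$ whenever $N\ge N_0$ and $b_N\le M$.

Finally use (\ref{rec}) with $s=\delta N$, and with $(1-\delta)N$ in place of $N$:
\be
\limsup r(N)\le\frac{v((1-\delta)b)+\gamma}{1-\delta}+\frac{\gamma C_M}\delta .
\ee
Letting $\gamma\to0$ and then $\delta\to0$ gives the upper bound in (\ref{finite}).

\subsection{Case of finite $\kappa t$}
For the lower bounds we use the dual. Define the \emph{mass} of a set by $\|A\|=2\Omega|A|/N$. Let $A$ lie in a compact region $I$, with $\|A\|\to a$. Let $f$ be continuous, with $0\le f\le\phi$ and with compact support in an open region $J$. If $u$ is the solution in (\ref{hydro}), then
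\be\label{laplace}
\limsup\E\exp\big(-\phi\|X^A_{tN}\cap J\|\big)\le\exp\big(-a\min_Iu_t\big).
\ee

To see this, translate $A$ by a lattice vector $z$ with $|z|\le\delta\sqrt N$. For small $\delta$, translation invariance and (\ref{dual}) bound the expectation on the left by
\be
\E\exp\Big(-2\sum_{x\in X^{A+z}_{tN}}\bar f(x)\Big)
=\E(-1)^{|\eta_{tN}^{\Pi[f]}\cap(A+z)|}.
\ee
Now replace $\eta_{tN}^{\Pi[f]}$ by $\Pi[u_t]$. Averaged over $z$, the error is at most $C|A|\Omega/\delta^2N$ times the distance in (\ref{hydro}), and so it tends to zero. What remains is $\exp(-2\sum_{x\in A+z}\bar u_t(x))$. Letting $\delta\to0$ gives (\ref{laplace}).

The expectation in (\ref{laplace}) is at least $\P(X_{tN}^A=\emptyset)$. So (\ref{surv}) gives
\be
a\liminf Nn(N)/\Omega\ge1-\exp\big(-a\min_Iu_1\big).
\ee
Let $f$ increase to the constant $\phi$, and then let $\phi\to\infty$. In this limit $u_1\to v(b)$ uniformly on $I$. Letting $a\to0$ completes the proof of (\ref{finite}).

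\subsection{Case of the steady state}
Take $b=1$. We must show that a dual set of large mass survives with probability close to one, uniformly in $N$. We use a block construction of the kind employed in Refs.~\cite{CMP,CP}.

For large $T$, put $\ell=T\sqrt{D/8}$ and $I_j=(2j\ell,0)+(-\ell,\ell)^2$. Choose a continuous $f$, with $0\le f\le\phi$, which is supported in $I_1$ and equals $\phi$ on the unit disc at its centre. This disc is within $4\ell$ of every point of $I_0$. Since $u_s\le\phi e^s$, on $I_0$ we have
\be
u_T\ge\exp(T-\phi e^T)P_Tf\ge\phi\,\frac{\exp(T/2-\phi e^T)}{4DT}\ge3\phi,
\ee
provided that $T$ is large and $\phi=e^{-T}$. Let $A\subset I_0$ have $\lceil MN/2\Omega\rceil$ sites, so that its mass tends to $M$. By (\ref{laplace}) and Markov's inequality,
\be\label{grow}
\P\big(|X^A_{TN}\cap I_1|\le2|A|\big)\le e^{-\phi M}+o(1).
\ee
The same holds for $I_{-1}$.

To make this event local, let $\Lambda=(-9\ell,9\ell)^2$. Let $X'$ be the dual started from $A$, with all sites outside $\Lambda$ erased at every multiple of $\tau$. By linearity, $X^A\sd X'$ is contained in the union of the evolutions of the erased sites.

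Put $k(x)=\P(x\in X^0_\tau)=\P(-x\in\eta^0_\tau)$. By (\ref{one}) its total mass is $|k|=1+(1+o(1))\tau/N$. By linearity again, the occupation probabilities after a step are at most the convolution of the previous ones with $k$. Summing over the step at which erasure occurs gives
\be
\E|X^A_{TN}\sd X'_{TN}|\le|k|^{TN/\tau}\sum_{x\in A}
\P_x(\text{the $k$-walk leaves $\Lambda$ by time $TN$}),
\ee
where the $k$-walk takes a step with law $k/|k|$ in each time $\tau$.

Now $k-e^{-\sigma\tau}p_\tau$ is non-negative, with mass $O(\sigma\tau)$ and first moment $O(\sigma\tau^{3/2})$. The $k$-walk can therefore be coupled to a free walk with total mean error $O(\sigma N\sqrt\tau)=o(\sqrt N)$. By the invariance principle its exit probability is at most $4e^{-(8\ell)^2/4DT}+o(1)=4e^{-2T}+o(1)$. Thus
\be\label{loss}
\E|X^A_{TN}\sd X'_{TN}|\le(4e^{-T}+o(1))|A| .
\ee

We may also hold the sites outside $2\Lambda$ empty at all times. This matters only if some line of descent crosses from one boundary to the other within a single step. The expected number of such lines is at most $N^Ce^{-N/C\tau}$, which tends to zero because $N/\tau\asymp L^{20}$.

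Call a box good if it contains mass at least $M$. By (\ref{grow}) and (\ref{loss}), the truncated process makes both $I_1$ and $I_{-1}$ good at time $TN$, except with probability
\be
2e^{-\phi M}+4e^{-T}+o(1).
\ee
This is uniform in $A$, since the sequence of sets was arbitrary. It can be made as small as we please by choosing first $T$ and then $M$.

The dual is monotone, so it also has an order-preserving construction. In that construction the truncated process lies inside any dual process whose initial set contains $A$, and it depends only on the clocks in $2\Lambda$. This region is a fixed number of boxes wide, whatever the value of $T$. The comparison with oriented percolation therefore applies. For every $\gamma>0$ there are $T$ and $M$ such that, for large $N$, any set for which $I_0$ is good survives for ever with probability at least $1-\gamma$.

Finally, let $A$ have limiting mass $a$ in the unit square $I$. Take any $\phi>0$, and any non-zero continuous $f$ supported in $I_0$ with $0\le f\le\phi$. By the Markov property and (\ref{laplace}),
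\be
\limsup\P(X^A\text{ dies out})\le\gamma+\exp\big(\phi M-a\min_Iu_t\big).
\ee
Let $t\to\infty$, so that $u_t\to1$ on $I$. Then let $\phi\to0$, and then $\gamma\to0$. With (\ref{surv}) this gives
\be
a\liminf Nn(\infty)/\Omega\ge1-e^{-a}.
\ee
Letting $a\to0$ proves (\ref{infinite}), and with it (\ref{main}) and (\ref{steady}).

\section{Conclusions}
At small branching rate, the behaviour of the even-offspring process is governed by the chance that three sibling particles avoid one another. Below two dimensions this gives the eigenvalue $y$ exactly. It confirms the change of stability proposed in Refs.~\cite{Cardy,CT}, moves it from $4/3$ to $1.2960\ldots$, and shows that it is not an artefact of infinite $\lambda$. In two dimensions it gives the whole crossover from pure annihilation to the steady state. The details of the branching enter only through $K$, so the relation $n(\infty)\sim\kappa\ln(1/\sigma)/8\pi D$ between the steady density and the relaxation rate is independent of them.

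We have not obtained the exponents of the parity-conserving transition below $d_c'$. An expansion about that dimension would need the $O(\sigma^2)$ term of the beta function. This involves a five-body problem, which remains open.

\end{document}
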